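# Homogenization of the periodic Fisher–KPP speed from one Riccati identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Smaily, Hamel and Roques proved that the minimal speed of Fisher–KPP fronts in a one-dimensional medium of period $L$ tends to $2\sqrt{\langle a\rangle_H\langle\mu\rangle_A}$ as $L\to0$. We give a half-page proof that uses only one-variable calculus and yields an explicit $O(L^2)$ error bound for every $L>0$. The same identity, with the implicit function theorem, gives their second-order theorem. A separate short argument proves their fragmentation theorem without its restriction on the size of the habitat.

## 1. Setting and results

Consider
$$
U_t=(a(x/L)U_x)_x+f(x/L,U),\qquad x\in\mathbb R,
$$
under the hypotheses of [2]:

- The function $a\in C^{2,\delta}(\mathbb R)$ is positive and 1-periodic.
- The function $f(y,s)$ is 1-periodic in $y$, of class $C^{1,\delta}$ in $(y,s)$, and $C^2$ in $s$.
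- We have $f(\cdot,0)=0$ and $f(\cdot,s)\le0$ for large $s$, and $f(y,s)/s$ is decreasing in $s>0$.
- The growth rate $\mu=\partial_sf(\cdot,0)$ has positive mean. It may change sign.

Integrals without limits are over $[0,1]$. Put $a_L=a(\cdot/L)$, $\mu_L=\mu(\cdot/L)$, and
$$
h=\Big(\int\frac1a\Big)^{-1},\qquad m=\int\mu,\qquad \lambda_0=\sqrt{m/h},\qquad c_0=2\sqrt{hm}.
$$
Thus $h=\langle a\rangle_H$ and $m=\langle\mu\rangle_A$ in the notation of [2].

We start, as [2] and [7] do, from the standard formula for the minimal speed of pulsating fronts at a fixed period $L>0$ (Berestycki, Hamel and Roques [1]):
$$
c_L^*=\min_{\lambda>0}\frac{k(\lambda,L)}{\lambda}. \tag{1}
$$
Here $k(\lambda,L)$ is the periodic principal eigenvalue. It is the unique real number $k$ for which
$$
(a_L\varphi')'+\mu_L\varphi=k\varphi \tag{2}
$$
has a solution $\varphi=e^{\lambda x}\psi$ with $\psi$ positive, $L$-periodic and $C^2$.

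The main theorem of [2] is the limit in the following statement.

**Theorem 1** (contains [2, Theorem 2.1]). *Let $K=\max(\mu+hm/a)-\min\mu$. For every $L>0$,*
$$
c_0\le c_L^*\le c_0+\frac{K^2L^2}{\sqrt{hm}}.
$$
*In particular, $c_L^*\to2\sqrt{\langle a\rangle_H\langle\mu\rangle_A}$ as $L\to0^+$.*

For the second theorem, note that $2m-\mu-hm/a$ has mean zero. So there is a unique 1-periodic function $u_0$ with
$$
u_0'=2m-\mu-\frac{hm}{a},\qquad \int\frac{u_0}{a}=0. \tag{3}
$$

**Theorem 2** (contains [2, Theorem 2.3]). *The function $L\mapsto c_L^*$ extends to a $C^\infty$ function near $L=0$, and*
$$
\lim_{L\to0^+}\frac{dc_L^*}{dL}=0,\qquad
\lim_{L\to0^+}\frac{d^2c_L^*}{dL^2}=\gamma:=\frac{2}{\lambda_0}\int\frac{u_0^2}{a}\ge0.
$$
*Moreover, $\gamma>0$ if and only if $\mu/m+h/a\not\equiv2$.*

In particular, the exponent 2 in Theorem 1 is optimal.

### Previous proofs

The original proof of the limit [2] uses $H^1$ estimates and weak compactness to find the limit of $k(\lambda,L)$. It then uses a long contradiction argument to bound the minimizers in (1). The second-order theorem is proved there by analytic perturbation theory, an expansion of the eigenfunction to order four, and "a lengthy sequence of integrations by parts".

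The simplest earlier proof of the limit that I know is Nadin's [7], which works in every dimension. He first establishes a variational principle for the nonsymmetric eigenvalue problem, using the eigenfunctions of the operator and of its adjoint. In one dimension it reads
$$
k(\lambda,L)=\max_{\alpha}\left\{\int\mu\alpha^2-\frac1{L^2}\int a\alpha'^2+\lambda^2\Big(\int\frac1{a\alpha^2}\Big)^{-1}\right\},
$$
where $\alpha$ ranges over positive 1-periodic $C^1$ functions with $\int\alpha^2=1$. The choice $\alpha=1$ gives $c_L^*\ge c_0$. The matching upper bound requires passing to the limit in this maximization problem. Nadin also proved that $c_L^*$ is nondecreasing in $L$.

Ito [5] used Nadin's formula to show that $c_L^*=c_0$ exactly when $\mu/m+h/a\equiv2$. Related limits are known for systems, through convergence of eigenpairs [3], and for nondivergence equations, through Hamilton–Jacobi methods [6].

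### What is new

The limit, the lower bound and the value of $\gamma$ are known. The contribution is the proof.

- Theorem 1 is obtained by integrating one first-order equation over a period and evaluating it at one point. The proof needs no compactness, adjoint problem, variational principle for $k$, convexity of $k$, or information on the minimizer in (1).
- Theorem 2 is obtained from the same equation. The single primitive (3) replaces the fourth-order expansion.
- To my knowledge, the explicit upper bound in Theorem 1 and the full parameter range in Theorem 3 below are also new.

The Riccati substitution is classical, and a logarithmic transform is used for the large-period limit in [4]. Dividing the eigenvalue equation by the eigenfunction and integrating is also standard, and appears in [2]. The additional step here is to centre and rescale the Riccati variable, and then bound it by looking at one of its zeros. The method is one-dimensional, as are the theorems of [2]. No result of [2]–[7] is used in the proofs.

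## 2. Proof of Theorem 1

**The identity.** Fix $\lambda,L>0$, and let $\varphi=e^{\lambda x}\psi$ and $k=k(\lambda,L)$ be as in (2). The function
$$
v=a_L\varphi'/\varphi=a_L(\lambda+\psi'/\psi)
$$
is $L$-periodic and satisfies $v'+v^2/a_L+\mu_L=k$. The mean of $v/a_L$ is $\lambda$, since $\log\psi$ is periodic. Write $v(x)=h\lambda+Lu(x/L)$. Then $u$ is 1-periodic and $C^1$, and
$$
u'+\frac{(h\lambda+Lu)^2}{a}+\mu=k,\qquad \int\frac ua=0. \tag{4}
$$
Integrate over a period. The term $u'$ and the cross term drop out, leaving
$$
\boxed{\,k=m+h\lambda^2+L^2\int\frac{u^2}{a}\,} \tag{5}
$$

**Lower bound.** By (5), $k/\lambda\ge m/\lambda+h\lambda\ge c_0$ for every $\lambda>0$. Hence $c_L^*\ge c_0$.

**Upper bound.** Take $\lambda=\lambda_0$. Since $\int u/a=0$, the periodic function $u$ has a zero. It even has a zero $y_0$ with $u'(y_0)\le0$: if $u'>0$ at one zero, take the next zero to the right. Evaluating (4) at $y_0$ gives
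$$
k\le \mu(y_0)+\frac{hm}{a(y_0)}.
$$
Dropping the square in (4) now gives $u'\le k-\mu\le K$ everywhere, where $K>0$. Every point has a zero of $u$ within distance 1 on its left, so $u\le K$. It also has one within distance 1 on its right, so $u\ge-K$. By (1) and (5),
$$
c_L^*\le\frac{k}{\lambda_0}\le\frac{2m+L^2K^2/h}{\lambda_0}=c_0+\frac{K^2L^2}{\sqrt{hm}}.\qquad\blacksquare
$$

## 3. Proof of Theorem 2

The substitution above is reversible. Suppose that $\lambda,L>0$ and that $(u,k)$ solves (4), with $u$ 1-periodic and $C^1$. Set $v(x)=h\lambda+Lu(x/L)$ and $\varphi(x)=\exp\int_0^x v/a_L$. Then $\varphi$ solves (2), and $e^{-\lambda x}\varphi$ is positive and $L$-periodic. Hence $k=k(\lambda,L)$.

The advantage of (4) over (2) is that it is regular at $L=0$.

**Step 1: smoothness of the eigenvalue.** Let $\mathbb T=\mathbb R/\mathbb Z$ and $X=\{u\in C^1(\mathbb T):\int u/a=0\}$. The map
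$$
(u,k,\lambda,L)\longmapsto u'+\frac{(h\lambda+Lu)^2}{a}+\mu-k
$$
is a continuous polynomial from $X\times\mathbb R^3$ to $C(\mathbb T)$. By (3), it vanishes at $(u_0,2m,\lambda_0,0)$.

Its derivative in $(u,k)$ at that point is $(w,\kappa)\mapsto w'-\kappa$. This is an isomorphism from $X\times\mathbb R$ onto $C(\mathbb T)$. Indeed, $w'-\kappa=g$ holds exactly when $\kappa=-\int g$ and $w$ is the unique primitive of $g-\int g$ in $X$.

The implicit function theorem gives a solution $(u_{\lambda,L},k_{\lambda,L})$ of (4) that is $C^\infty$ in $(\lambda,L)$ near $(\lambda_0,0)$, with $u_{\lambda_0,0}=u_0$. On this neighbourhood define the smooth functions
$$
E(\lambda,L)=\frac1\lambda\int\frac{u_{\lambda,L}^2}{a},\qquad
G(\lambda,L)=h\lambda+\frac m\lambda+L^2E(\lambda,L).
$$
By reversibility and (5), $G(\lambda,L)=k(\lambda,L)/\lambda$ when $L>0$.

**Step 2: smoothness of the speed.** Let $\lambda_L$ be any minimizer in (1). By (5) and Theorem 1,
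$$
\frac{h(\lambda_L-\lambda_0)^2}{\lambda_L}=h\lambda_L+\frac m{\lambda_L}-c_0\le c_L^*-c_0\longrightarrow0
$$
as $L\to0^+$. So $\lambda_L\to\lambda_0$, and therefore $\partial_\lambda G(\lambda_L,L)=0$ for small $L>0$.

At $(\lambda_0,0)$ we have $\partial_\lambda G=0$ and $\partial_\lambda^2G=2m/\lambda_0^3>0$. By the implicit function theorem, the nearby zeros of $\partial_\lambda G$ form a smooth graph $\lambda=\Lambda(L)$. Thus $c_L^*=G(\Lambda(L),L)$ for small $L>0$, and the right side is smooth across $L=0$.

**Step 3: the derivatives.** For small $L>0$ we have $c_L^*=G(\lambda_L,L)\le G(\lambda_0,L)$. Since $h\lambda_L+m/\lambda_L\ge c_0$, this gives
$$
E(\lambda_L,L)\le\frac{c_L^*-c_0}{L^2}\le E(\lambda_0,L).
$$
Both bounds tend to $E(\lambda_0,0)=\gamma/2$. So the smooth extension has first derivative $0$ and second derivative $\gamma$ at $L=0$, which gives the two limits.

Finally, $\gamma=0$ if and only if $u_0\equiv0$. By (3), this is equivalent to $\mu/m+h/a\equiv2$. $\blacksquare$

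**Remarks.**

1. If exactly one of $a$ and $\mu$ is constant, then $\gamma>0$, so $c_L^*$ is increasing for small $L$. This is [2, Corollary 2.4].
2. Ito's equality criterion [5] also follows. If $c_L^*=c_0$ for some $L$, then (5) forces $\lambda_L=\lambda_0$ and $u\equiv0$, and (4) becomes $hm/a+\mu\equiv2m$. Conversely, under this condition $(u,k)=(0,2m)$ solves (4) at $\lambda=\lambda_0$ for every $L$. Hence $c_L^*=c_0$ for every $L$.

## 4. The fragmentation theorem

The remaining theorem of [2] concerns a patch model with a fixed period $P$. Let $a\equiv1$, $b>0$, $0<l<P$ and $d=P-l$. For $z\in[0,d]$, let $\mu_z$ be the $P$-periodic function equal to $b$ on $[0,l/2)\cup[l/2+z,l+z)$ and to $0$ on the rest of $[0,P)$. Each period thus contains two equal patches and two gaps, of lengths $z$ and $d-z$.

As in [2], the speed is $c_z^*=\min_{\lambda>0}k_z(\lambda)/\lambda$. Here $k_z(\lambda)$ is defined as in (2), with eigenfunctions that are $C^1$ and piecewise $C^2$. The derivation of (5) still applies and gives $k_z(\lambda)>\lambda^2$. We also use the standard Krein–Rutman fact that the principal eigenvalue is the largest real eigenvalue of the periodic problem.

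**Theorem 3.** *For every $l\in(0,P)$, the speed $c_z^*$ is strictly decreasing in $z$ on $[0,d/2]$ and strictly increasing on $[d/2,d]$.*

This is [2, Theorem 2.6] without the hypothesis $l>3P/4$. We follow the idea in [2] of comparing dispersion relations, but compute only the part that depends on $z$.

*Proof.* For $s>0$, let $\Delta_z(s)$ be the trace of the transfer matrix over one period of
$$
\varphi''+\mu_z\varphi=s\varphi. \tag{6}
$$
This matrix has determinant 1. So $\Delta_z(s)=2\cosh(\lambda P)$ exactly when (6) has a nonzero solution $e^{\lambda x}\psi$ with $\psi$ $P$-periodic. Thus $k_z(\lambda)$ is the largest root $s$ of this equation. It follows that
$$
\Delta_z(s)<2\cosh(\lambda P)\quad\Longrightarrow\quad s<k_z(\lambda). \tag{7}
$$
Indeed, take $\lambda'>\max(\lambda,\sqrt s)$. Then $k_z(\lambda')>s$ and $\Delta_z(k_z(\lambda'))>2\cosh(\lambda P)$, so by continuity there is a root larger than $s$.

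Put $\sigma=\sqrt s$ and $\beta=b/(2\sigma)$, and use the coordinates $\varphi\pm\varphi'/\sigma$. A gap of length $t$ has transfer matrix $D_t=\operatorname{diag}(e^{\sigma t},e^{-\sigma t})$. A patch has transfer matrix $H=e^{lN/2}$, where
$$
N=\begin{pmatrix}\sigma-\beta&-\beta\\ \beta&\beta-\sigma\end{pmatrix},\qquad N^2=(s-b)I.
$$
Let $S$ solve $S''=(s-b)S$ with $S(0)=0$ and $S'(0)=1$. Then $e^{tN}=S'(t)I+S(t)N$, so
$$
H=\begin{pmatrix}p&-q\\ q&r\end{pmatrix},\qquad q=\beta S(l/2),
$$
with $p,q,r$ independent of $z$. Therefore
$$
\Delta_z(s)=\operatorname{tr}(D_{d-z}HD_zH)=p^2e^{\sigma d}+r^2e^{-\sigma d}-2q^2\cosh\big(\sigma(d-2z)\big). \tag{8}
$$

Now suppose $|d-2z_1|>|d-2z_2|$. Choose $\lambda>0$ with $c_{z_1}^*=k_{z_1}(\lambda)/\lambda$, and set $s=k_{z_2}(\lambda)$. Then (6) with $z=z_2$ has a positive solution $\varphi$. On $[0,l/2]$ the Wronskian of $S$ and $\varphi$ is constant, so $(S/\varphi)'=\varphi(0)/\varphi^2>0$. Hence $q>0$, and (8) gives
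$$
\Delta_{z_1}(s)<\Delta_{z_2}(s)=2\cosh(\lambda P).
$$
By (7), $k_{z_2}(\lambda)<k_{z_1}(\lambda)$. Thus $c_{z_2}^*\le k_{z_2}(\lambda)/\lambda<c_{z_1}^*$. $\blacksquare$
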